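\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\pph}[1]{\par\bigskip\refstepcounter{para}\textbf{\thepara. #1}\ }
\newcommand{\prf}{\par\medskip\textbf{Proof.}\ }
\newcommand{\step}[1]{\par\medskip\emph{#1}\ }
\renewcommand{\arraystretch}{1.6}

\title{TELESCOPING THE APERY LIMITS OF THE MUKAI THREEFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Golyshev's theorem that the Apery constants of the five Mukai threefolds are explicit rational multiples of $\zeta(2)$, $\zeta(3)$ and $L(\chi_3,3)$. In each case a series built from one rational function is a slowly growing solution of the quantum recurrence, and the first two values of this solution give the constant. The proof rests on four polynomial identities and uses neither modular forms nor monodromy. A separate short argument treats the Grassmannians $G(2,N)$.
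\end{abstract}

\maketitle

\section{Apery limits and telescoping}

How much must one know about a Fano threefold in order to compute its Apery constant? Golyshev \cite{Go09} found these constants for the Mukai threefolds $V_{10},\dots,V_{18}$, and observed that they are $L$--values at $3$ for the rational varieties and at $2$ for the others. We show that the three--term recurrences alone suffice, and that all five can be handled in the same way.

\pph{Apery limits.}
A linear recurrence with polynomial coefficients is of \emph{Apery type} if the ratio $b_n/a_n$ of two of its rational solutions tends to a nonzero rational multiple of a Dirichlet $L$--value at an integer $s_0>1$. For a quantum recurrence there is a preferred pair $a_n,b_n$, recalled in \ref{solutions}, and the limit is called the \emph{Apery constant}. The main theorem of \cite{Go09} is Theorem \ref{main} below.

\pph{Known proofs.}
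In \cite{Go09} the rational cases follow from the modular parametrization of the differential equations and Beukers's theorem on Eichler integrals \cite{Be87}. The other two are reduced by quantum Lefschetz to $G(2,N)$, which is treated by perturbing a hypergeometric equation and computing the monodromy of its second wedge.

Golyshev and Zagier \cite{GZ16} later computed the Frobenius limits of all Fano threefolds of Picard rank one, by combinatorial and modular methods. Da Silva \cite{dS16} and Golyshev, Kerr and Sasaki \cite{GKS20} obtained the Apery constants from higher normal functions. Shvets \cite{Sh26} has written out the modular proof for $V_{16}$, and points out that the corresponding continued fraction already occurs in \cite{BO80}. The cases $V_{10}$ and $V_{12}$ amount to Apery's own limits, which have classical elementary proofs \cite{vdP79}.

\pph{Telescoping.}
To find $\lim b_n/a_n$ it is enough to exhibit one nonzero solution that grows more slowly than $a_n$. We write down rational functions $R_n(x)$ that satisfy the recurrence up to a difference $S(x)-S(x+1)$, and sum over $x$ in such a way that the boundary term disappears. In the rational cases (sec.~\ref{rational}) the function $S$ has a double zero, so we sum the derivative of $R_n$ and get a value of weight $3$. In the non--rational cases (sec.~\ref{nonrational}) we use two different zeros of $S$, sum $R_n$ itself, and get a value of weight $2$.

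For $V_{12}$ this is Zudilin's argument \cite{Zu02} with Nesterenko's series \cite{Ne96}. The identities \eqref{id12} and \eqref{id10} are forms of the classical certificates for Apery's recurrences \cite{vdP79}. Our function for $V_{14}$ interpolates Zudilin's binomial sum for Cooper's sequence $s_7$ \cite{Co12}, and related series occur in \cite{Zu14}. The main new step is the series for $V_{18}$, together with the observation that the single identity \eqref{key} governs both $V_{16}$ and $V_{18}$. We have not found these in the literature.

The proof of the theorem ends with sec.~\ref{nonrational}. Nothing in it depends on the complements in sec.~\ref{complements}.

\medskip
We write $(x)_n=x(x+1)\cdots(x+n-1)$, and $\chi_3$ for the nontrivial character modulo~$3$.

\section{The quantum recurrences}

\pph{The five operators.}
The regularized quantum differential operators of the Mukai threefolds were computed in \cite{Go07}, \cite{Pr07}; as in \cite{Go09}, they are the starting point. They have the form $D^3-tP(D)+t^2Q(D+1)$ with $D=t\frac{d}{dt}$, so the quantum recurrences are
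\begin{equation}\label{rec}
\LL u_n:=(n+1)^3u_{n+1}-P(n)u_n+Q(n)u_{n-1}=0,\qquad n\ge1.
\end{equation}
With the abbreviation $p=(2n+1)(3n^2+3n+1)$, the coefficients are
\[
\begin{array}{l|l|l}
 & P(n) & Q(n)\\ \hline
V_{10} & 2(2n+1)(11n^2+11n+3) & -4n(4n^2-1)\\
V_{12} & (2n+1)(17n^2+17n+5) & n^3\\
V_{14} & (2n+1)(13n^2+13n+4) & -3n(9n^2-1)\\
V_{16} & 4p & 16n^3\\
V_{18} & 3p & -27n^3
\end{array}
\]

\pph{The two solutions.}\label{solutions}
Let $a_n,b_n\in\Q$ be the solutions of \eqref{rec} with
\[
a_0=1,\quad a_1=P(0),\qquad b_0=0,\quad b_1=1.
\]
Thus $\sum a_nt^n$ is the power series annihilated by the operator. In \cite{Go09} the sequence $a_n$ is described as the only integral solution with $a_0=1$; we check in \ref{integrality} that the two descriptions agree.

\pph{Theorem}\label{main}(Golyshev).
\emph{The five recurrences are of Apery type, and $\lim_{n\to\infty}b_n/a_n$ is given by the table}
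\[
\begin{array}{c|c|c|c|c}
V_{10}&V_{12}&V_{14}&V_{16}&V_{18}\\ \hline
\frac1{10}\,\zeta(2)&\frac16\,\zeta(3)&\frac17\,\zeta(2)&\frac7{32}\,\zeta(3)&\frac13\,L(\chi_3,3)
\end{array}
\]

\pph{Lemma.}\label{slow}
\emph{Let $r_n$ be a solution of \eqref{rec} with $r_n=o(7^n)$ and $c:=P(0)r_0-r_1\neq0$. Then $b_n/a_n\to r_0/c$.}

\prf
The initial values give $r_n=r_0a_n-cb_n$, so it suffices to show that $a_n\ge3\cdot7^{n-1}$ for $n\ge1$. In every row of the table of coefficients we have $P(0)\ge3$ and $P(n)-\frac13\max(Q(n),0)\ge3p$. Moreover
\[
3p-7(n+1)^3=11n^3+6n^2-6n-4>0\qquad(n\ge1).
\]
Hence $a_n\ge3a_{n-1}>0$ implies $a_{n+1}\ge7a_n$, and induction applies. \qed

\section{$V_{12},V_{16},V_{18}$: a double zero}\label{rational}

\pph{The series.}
For a rational function $f$ with no poles on $[1,\infty]$, infinity included, put
\[
\Lambda f=-\sum_{k=1}^\infty f'(k).
\]
The series converges, and
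\begin{equation}\label{shift}
\Lambda\bigl(f(x)-f(x+1)\bigr)=-f'(1).
\end{equation}
In particular, \emph{if $f$ has a double zero at $1$, then $\Lambda$ takes the same value on $f(x)$ and $f(x+1)$.}

Let $m=2$ for $V_{16}$ and $m=3$ for $V_{18}$, and put
\[
F_{n,j}(x)=\left(\frac{(x)_n}{(mx+n-j)_{n+1}}\right)^2 .
\]
Define $r_n=\Lambda R_n$, where
\[
R_n=\left(\frac{(x-n)_n}{(x)_{n+1}}\right)^2,\qquad
R_n=16^nF_{n,1},\qquad
R_n=(-27)^n(F_{n,2}-F_{n,1})
\]
for $V_{12}$, $V_{16}$, $V_{18}$ respectively.

\pph{Proposition.}\label{prop3}
\emph{In each of the three cases $r_n$ solves \eqref{rec}, and $r_n=O((27/4)^n)$.}

\prf
We start with the bound. Let $\operatorname{Re}x\ge\frac34$. For $V_{12}$ we have $|R_n|\le|x|^{-2}$, because $|x-i|\le|x+i|$ for $i=1,\dots,n$. For $0<j<m$ and $0\le i<n$, a comparison of real and imaginary parts gives
\[
|mx+n-j+1+i|\ge2|x+i|,\qquad |mx+n-j|\ge|x|/3,
\]
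so $|F_{n,j}|\le9\cdot4^{-n}|x|^{-2}$. Thus $|R_n|\le18\,(27/4)^n|x|^{-2}$ in all three cases. Cauchy's inequality on the circles $|x-k|=\frac14$ now gives the bound for $r_n$.

From here on $n\ge1$.

\step{The recurrence for $V_{12}$.}
Put $s(x)=4(2n+1)\bigl(2x^2-x-(2n+1)^2\bigr)$ and $S=sR_n$. After division by $R_n$, the relation $\LL R_n=S(x)-S(x+1)$ reads
\begin{equation}\label{id12}
\frac{(n+1)^3(x-n-1)^2}{(x+n+1)^2}-P(n)+\frac{n^3(x+n)^2}{(x-n)^2}
=s(x)-\frac{x^4s(x+1)}{(x-n)^2(x+n+1)^2}.
\end{equation}
This holds, since both sides are equal to
\[
\frac{4n^4x}{(x-n)^2}-\frac{4(n+1)^4x}{(x+n+1)^2}-4(2n+1)^3.
\]
As $S$ has a double zero at $1$, we get $\LL r_n=0$.

\step{An identity for $V_{16}$ and $V_{18}$.}
One has
\begin{multline}\label{key}
(n+1)^3(z+n)^2-pz^2+n^3(z-n-1)^2\\
=(2n+1)\bigl[(z+n)^2(z-n-1)^2-z^2(z-1)^2\bigr],
\end{multline}
since both sides are equal to $n(n+1)(2n+1)\bigl(n(n+1)-2z(z-1)\bigr)$.

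Substitute $z=m-n-mx$ and multiply by $\bigl((x)_n/(mx+n-m)_{n+2}\bigr)^2$. Here $z+n=-m(x-1)$, while $z$, $z-1$ and $z-n-1$ are, up to sign, the first, second and last factors of $(mx+n-m)_{n+2}$. With the notation
\[
G(x)=m^2\left(\frac{(x)_{n+1}}{(mx+n)_{n+1}}\right)^2,\qquad
H(x)=\left(\frac{(x)_n}{(mx+n-m+2)_n}\right)^2,
\]
the result is
\[
m^2(n+1)^3F_{n+1,1}(x-1)-pF_{n,m-1}(x)+n^3F_{n,m}(x)=(2n+1)\bigl(G(x-1)-H(x)\bigr).
\]
Both $F_{n+1,1}(x-1)$ and $G(x-1)$ have a double zero at $1$. Writing $f_{n,j}=\Lambda F_{n,j}$, we therefore obtain
\begin{equation}\label{first}
m^2(n+1)^3f_{n+1,1}-pf_{n,m-1}+n^3f_{n,m}=(2n+1)\,\Lambda(G-H).
\end{equation}

\step{The recurrence for $V_{16}$.}
For $m=2$, cancelling the last factors of numerator and denominator shows that $G=H$ and $F_{n,2}=\frac14F_{n-1,1}$. So \eqref{first}, multiplied by $4\cdot16^n$, says that $\LL r_n=0$.

\step{The recurrence for $V_{18}$.}
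For $m=3$ we use \eqref{key} a second time, with $z=3x+2n$ and the multiplier $\bigl((x)_n/(3x+n-1)_{n+2}\bigr)^2$. Now $z+n=3(x+n)$, while $z-n-1$ is the first factor of $(3x+n-1)_{n+2}$ and $z-1$, $z$ are the last two. This gives
\[
9(n+1)^3F_{n+1,2}-pF_{n,1}+n^3F_{n,0}=(2n+1)(G-H).
\]
Apply $\Lambda$ and subtract \eqref{first}. For $d_n=f_{n,2}-f_{n,1}$ we find
\begin{equation}\label{second}
9(n+1)^3d_{n+1}+p\,d_n=n^3(f_{n,3}-f_{n,0}).
\end{equation}
Next, put $K=\bigl((x)_{n-1}/(3x+n-3)_{n+1}\bigr)^2$. Then
\begin{align*}
F_{n,3}(x)-F_{n,0}(x-1)&=\bigl[(x+n-1)^2-(x-1)^2\bigr]K=n(2x+n-2)K,\\
F_{n-1,2}-F_{n-1,1}&=\bigl[(3x+2n-3)^2-(3x+n-3)^2\bigr]K=3n(2x+n-2)K.
\end{align*}
Since $F_{n,0}(x-1)$ has a double zero at $1$, it follows that $f_{n,3}-f_{n,0}=\frac13d_{n-1}$. So \eqref{second}, multiplied by $-3(-27)^n$, says that $\LL r_n=0$. \qed

\pph{Corollary.}\label{cor3}
\emph{Theorem \ref{main} holds for $V_{12}$, $V_{16}$ and $V_{18}$.}

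\prf
The first two functions $R_n$ are listed below. They satisfy $P(0)R_0-R_1=T(x)-T(x+1)$ with $T$ as shown.
\[
\begin{array}{l|c|c|c}
 & R_0 & R_1 & T\\ \hline
V_{12} & \frac1{x^2} & \frac{(x-1)^2}{x^2(x+1)^2} & \frac4{x^2}+\frac4x\\
V_{16} & \frac1{(2x-1)^2} & \frac4{(2x+1)^2} & \frac4{(2x-1)^2}\\
V_{18} & \frac1{(3x-2)^2}-\frac1{(3x-1)^2} & \frac3{(3x+1)^2}-\frac3{(3x-1)^2} & \frac3{(3x-2)^2}
\end{array}
\]
Hence $r_0=2\zeta(3),\ \frac72\zeta(3),\ 6L(\chi_3,3)$ respectively. By \eqref{shift}, $c=-T'(1)=12,\ 16,\ 18$. Apply Lemma \ref{slow}. \qed

\section{$V_{10},V_{14}$: two simple zeros}\label{nonrational}

\pph{The series.}
Again $r_n=\Lambda R_n$, but now
\begin{align*}
V_{10}:&\quad R_n=\frac{(2n)!}{n!}\,\frac{(1-x)_n}{(x)_{n+1}^2}, &
\Lambda f&=\sum_{k=1}^\infty f(k);\\
V_{14}:&\quad R_n=\frac{(x-n)_n\,(2x)_n}{(x)_{n+1}^2}, &
\Lambda f&=\sum_{k=1}^\infty\bigl(f(k-\tfrac12)-f(k)\bigr).
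\end{align*}
If a rational function $S$ has no poles on $(0,\infty]$, then
\begin{equation}\label{shift2}
\Lambda\bigl(S(x)-S(x+1)\bigr)=
\begin{cases}
S(1)-S(\infty)&\text{for }V_{10},\\
S(\frac12)-S(1)&\text{for }V_{14}.
\end{cases}
\end{equation}

\pph{Proposition.}\label{prop4}
\emph{In both cases $r_n$ solves \eqref{rec}, and $r_n=O(4^n)$.}

\prf
For $x>0$ the quantity $x^2|R_n|$ equals
\[
\binom{2n}{n}\prod_{i=1}^n\frac{i\,|x-i|}{(x+i)^2}\le4^n,\qquad\text{resp.}\qquad
\prod_{i=1}^n\frac{(2x+i-1)\,|x-i|}{(x+i)^2}\le2^n.
\]
This gives the bound. For $n\ge1$ we shall write $\LL R_n=S(x)-S(x+1)$ with an $S$ that vanishes at the two points occurring in \eqref{shift2}. The recurrence then follows. In checking the two identities below we treat $n$ as an indeterminate.

\step{The recurrence for $V_{10}$.}
Put
\[
s(x)=x^2-3(2n+1)x-11n^2-9n-2,\qquad S=2(2n+1)\,sR_n.
\]
Then $S(1)=S(\infty)=0$. After division by $2(2n+1)R_n$, the required relation reads
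\begin{multline}\label{id10}
\frac{(n+1)^3(n+1-x)}{(x+n+1)^2}-(11n^2+11n+3)+\frac{n(x+n)^2}{x-n}\\
=s(x)-\frac{x^3s(x+1)}{(x-n)(x+n+1)^2}.
\end{multline}
The two sides have the same principal parts at $-n-1$ and $n$, because
\[
s(-n)=-2(n+1)(2n+1),\quad s'(-n)=-8n-3,\quad s(n+1)=-4(2n+1)^2.
\]
Both are $nx+O(1)$ at infinity, and both equal $s(0)$ at $0$. So they coincide.

\step{The recurrence for $V_{14}$.}
Put
\begin{gather*}
s(x)=(30n+14)(x+n)^2-2(n+1)(4n+1)(x+n)-4(n+1)^2(2n+1),\\
S=s(x)\,\frac{(x-n)_n\,(2x-1)_n}{(x)_{n+1}^2}.
\end{gather*}
Then $S(\frac12)=S(1)=0$. After division by $R_n$, the required relation reads
\begin{multline}\label{id14}
\frac{(n+1)^3(x-n-1)(2x+n)}{(x+n+1)^2}-P(n)-\frac{3n(9n^2-1)(x+n)^2}{(x-n)(2x+n-1)}\\
=\frac{(2x-1)\,s(x)}{2x+n-1}-\frac{x^2(2x+n)\,s(x+1)}{2(x-n)(x+n+1)^2}.
\end{multline}
The values $s(-n)$ and $s'(-n)$, visible in the definition of $s$, show that the principal parts at $-n-1$ agree. Those at $n$ and $\frac{1-n}2$ agree because
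\[
s(n+1)=8(3n+1)(2n+1)^2,\qquad s\bigl(\tfrac{1-n}2\bigr)=-\tfrac32(3n+1)(n+1)^2.
\]
Both sides are bounded at infinity, and both equal $-P(n)-\frac12n^2(9n^2-1)$ at $-\frac n2$. So they coincide. \qed

\pph{Corollary.}\label{cor4}
\emph{Theorem \ref{main} holds for $V_{10}$ and $V_{14}$.}

\prf
Here $R_0=x^{-2}$, so $r_0=\zeta(2)$, resp.\ $r_0=3\zeta(2)-\zeta(2)=2\zeta(2)$. We have $P(0)R_0-R_1=T(x)-T(x+1)$ with
\[
T=\frac4{x^2}+\frac6x,\qquad\text{resp.}\qquad T=\frac4{x^2}+\frac2x.
\]
By \eqref{shift2}, $c=10$, resp.\ $c=14$. Apply Lemma \ref{slow}. \qed

\medskip
This completes the proof of Theorem \ref{main}.

\section{Complements: integrality and the Grassmannians}\label{complements}

\pph{Proposition.}\label{integrality}
\emph{In all five cases $a_n$ is the unique integral solution of \eqref{rec} with $a_0=1$.}

\prf
Take $\xi=\frac12$ for $V_{16}$, $\xi=\frac23$ for $V_{18}$, and $\xi=0$ otherwise. Let $\sigma f$ be the sum, over $y\in\xi+\Z$, of the coefficients of $(x-y)^{-2}$ in the partial fraction expansion of $f$. The functional $\sigma$ is invariant under $x\mapsto x+1$. Applying it in place of $\Lambda$ to the identities above, we see that $\sigma R_n$ solves \eqref{rec} and that $\sigma R_1=P(0)\,\sigma R_0$. Hence $a_n=\sigma R_n/\sigma R_0$.

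For $V_{10},V_{12},V_{14}$ this is the sum over $k$ of $\binom nk^2\binom{n+k}n$ multiplied by $\binom{2n}n$, $\binom{n+k}n$, $\binom{2k}n$ respectively. For $V_{16}$ and $V_{18}$ it is a sum of terms
\[
\pm\, m^{2mn/(m-1)}\binom nk^2\left(\frac{(y)_n}{n!}\right)^2,\qquad y\in\tfrac1m\Z.
\]
These are integers, since $(y)_n/n!$ lies in $\Z[1/m]$ and has $m$--adic valuation at least $-n-n/(m-1)$.

Finally, $a_{n-1}b_n-a_nb_{n-1}=Q(1)\cdots Q(n-1)/n!^3$. If $n>3$ is prime, the numerator is not divisible by $n^3$. So no nonzero multiple of the sequence $b_n$ is integral, which gives uniqueness. \qed

\pph{The equation for $G(2,N)$.}
The proof in \cite{Go09} passes through the Apery constant of $G(2,N)$. We have not needed it, but it too can be found directly. We follow Zagier's suggestion, recorded in a footnote of \cite{Go09}, to use Poisson summation. The expansion \eqref{periodic} is analogous to one used by Straub and Zudilin \cite{SZ21}. For general Grassmannians see \cite{GGI16}.

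Put $q=t^N$, let now $D=q\frac d{dq}$, and let
\[
y_e=\sum_{k\ge0}\frac{(-1)^kq^{k+e}}{(1+e)_k^N},\qquad
\tfrac12\,(y_{-e}Dy_e-y_eDy_{-e})=\sum_{n\ge0}c_n(e)\,q^n .
\]
Then $(D^N+q)y_e=e^Nq^e$, and $c_n$ is the odd function
\[
c_n(e)=(-1)^n\sum_{k=0}^n\frac{k+e-n/2}{(1+e)_k^N(1-e)_{n-k}^N}=\alpha_ne+\gamma_ne^3+\cdots.
\]
We use two results of Bertram, Ciocan--Fontanine and Kim \cite[Theorem 1.5, Proposition 3.5]{BCK05}. First, the Wronskians of pairs of solutions of $(D^N+q)y=0$ solve the quantum differential equation of $G(2,N)$. Second, $\sum\alpha_nq^n$ is the constant term of the $J$--function, and $n!^N\alpha_n$ is a sum of products of binomial coefficients.

Let $N\ge5$. By the first result, $\sum\alpha_nq^n$ and $\sum\gamma_nq^n$ are solutions. We have $c_0=e$, and $c_1$ is the odd part of $(1-2e)(1-e)^{-N}$, so $\gamma_1=N(N+1)(N-4)/6$. Therefore
\[
a_{Nn}=(Nn)!\,\alpha_n\in\Z,\qquad b_{Nn}=(Nn)!\,\frac{\gamma_n}{N\gamma_1}\in\Q
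\]
solve the regularized recurrence, with $a_0=1$, $b_0=0$ and $b_N=(N-1)!$. This is the normalization used in the proof of \cite[Theorem 4.1]{Go09}. The statement there has $b_N=1$; rescaling to that value divides the limit by $(N-1)!$.

\pph{Theorem}(Golyshev).
\emph{For $N\ge5$ one has $\displaystyle\lim_{n\to\infty}\frac{b_{Nn}}{a_{Nn}}=\frac{6\,\zeta(2)}{N^2(N+1)}$.}

\prf
We must show that $\gamma_n/\alpha_n\to(N-4)\zeta(2)$. Let $n\ge2$, and let $g(u)=(2\cos\pi u)^n$ for $|u|\le\frac12$ and $g(u)=0$ elsewhere. Cauchy's beta integral gives
\[
B(x):=\frac{n!}{\Gamma(1+\frac n2+x)\,\Gamma(1+\frac n2-x)}=\int g(u)\exp(2\pi\mathrm{i}xu)\,du .
\]
By the reflection formula,
\begin{equation}\label{periodic}
(-1)^nn!^Nc_n(e)=\left(\frac{\pi e}{\sin\pi e}\right)^N\sum_{x\in e-n/2+\Z}xB(x)^N+O(e^N)\qquad(e\to0).
\end{equation}
Indeed, the points $x=k+e-\frac n2$ with $0\le k\le n$ give exactly the left side. For the other $k$ we have $|B(x)|=n!\,|\sin\pi e|\big/\bigl|\pi\,(k+e-n)_{n+1}\bigr|$, so they contribute $O(e^N)$.

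Let $h_n$ be the $N$--fold convolution of $g$. It is even, continuously differentiable, and zero for $|u|\ge N/2$. The function $xB(x)^N$ is the Fourier transform of $\frac{\mathrm{i}}{2\pi}h_n'$, so Poisson summation gives
\begin{equation}\label{poisson}
\sum_{x\in e-n/2+\Z}xB(x)^N=-\frac1\pi\sum_{1\le j<N/2}(-1)^{jn}h_n'(j)\sin2\pi je .
\end{equation}
Put $\Phi=\prod_{i=1}^N2\cos\pi u_i$ and $\Delta_j=\{u\in[-\frac12,\frac12]^N:\sum u_i=j\}$. Then
\[
h_n'(j)=-\pi n\int_{\Delta_j}\Phi^{n-1}\cdot\Phi\tan\pi u_1\;du_2\cdots du_N .
\]
Since $\log\cos$ is strictly concave, $\Phi$ attains its maximum on $\Delta_j$ only at $u_1=\dots=u_N=j/N$. The normalized measures $\Phi^{n-1}du$ thus converge to the unit mass at this point, where the continuous function $\Phi\tan\pi u_1$ is positive. It follows that
\[
|h_n'(j)|^{1/n}\to\bigl(2\cos(\pi j/N)\bigr)^N,
\]
and so $h_n'(j)/h_n'(1)\to0$ for $2\le j<N/2$. By \eqref{periodic} and \eqref{poisson}, $\gamma_n/\alpha_n$ tends to the ratio of the coefficients of $e^3$ and $e$ in
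\[
\left(\frac{\pi e}{\sin\pi e}\right)^N\sin2\pi e=2\pi e\,\bigl(1+(N-4)\zeta(2)\,e^2+\cdots\bigr).
\]
This ratio is $(N-4)\zeta(2)$. \qed

\end{document}
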